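\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\spin}{spin}

\title[Skew $k$-Schur and skew Schubert]{Skew $k$-Schur Functions as Sums of\\ Skew Schubert Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
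We show that the multiplication of a dual $k$-Schur function by a Schur function reduces, with no cancellation, to the multiplication of a Schubert polynomial by a Schur polynomial. Benedetti and Bergeron embedded the chains of any $r$-Bruhat interval among the paths of some interval of the affine $0$-Bruhat graph. We improve their embedding to a decomposition: the quasisymmetric function of every affine grassmannian interval is an explicit sum of quasisymmetric functions of $r$-Bruhat intervals, and their embedding accounts for one summand. The decomposition respects the spin statistic, so all graded skew $k$-Schur functions are Schur positive. For straight shapes this positivity is a theorem of Blasiak, Morse, Pun and Summers. In the other direction, every Schubert vs.\ Schur coefficient is the absolute value of a single graded affine coefficient at a root of unity.
\end{abstract}

\maketitle

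\section{Introduction}

Schubert calculus supplies many families of structure constants that geometry shows to be non-negative and for which no analogue of the Littlewood--Richardson rule is known. In this situation it is useful to express one family in terms of another, especially by a formula with no signs, since progress on the second family then carries over to the first. We do this here for two families, one attached to flag manifolds and one to the affine grassmannian. We begin with what is known about each.

The \emph{Schubert vs.\ Schur problem} asks for the coefficient $c^y_{x,(\mu,r)}$ of the Schubert polynomial $\fS_y$ in $\fS_x\, S_\mu(z_1,\ldots,z_r)$. Bergeron and Sottile~\cite{BS1,BS2} showed that these numbers are the Schur coefficients of the \emph{skew Schubert function} $K_{[x,y]_r}$, which enumerates by descents the chains of an interval in the $r$-Bruhat order. There are positive rules when $\mu$ is a hook~\cite{So}, a hook plus a box~\cite{MPP} or, by recent work of Yu, a two-row shape~\cite{Yu}, and when $x$ has no descent after $r$~\cite{Ko}. The preprint~\cite{ABS}, which we do not use, approaches the general case by dual equivalence.

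On the affine side, $k$-Schur functions arose in the study of Macdonald polynomials~\cite{LLM} and depend on a parameter, written $q$ here. At $q=1$ they and their duals are the Schubert bases for the homology and cohomology of the affine grassmannian~\cite{Lam1}. Lam, Lapointe, Morse and Shimozono~\cite{LLMS} described them by paths in a graph on affine grassmannian permutations, with $q$ recording a statistic called spin. The paths from $u$ to $w$ give the \emph{graded skew $k$-Schur function} $K_{[u,w]}(q)=\sum_\mu d^w_{u,\mu}(q)S_\mu$. The numbers $d^w_{u,\mu}(1)$ describe the product of a dual $k$-Schur function with $S_\mu$, and their positivity can be obtained from geometry (see~\cite{Lam1,Lam2}). The graded functions are more difficult. Assaf and Billey~\cite{AB} studied them by dual equivalence. Blasiak, Morse, Pun and Summers~\cite{BMPS} used Catalan functions to give positive formulas for $d^w_{u,\mu}(q)$ when $u$ is the identity and when $\mu$ is a row or a column, and Kato~\cite{Kato} has lifted results of this kind to modules.

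The two problems were connected by Benedetti and Bergeron. Their main theorem~\cite[Theorem~5.4]{BB} assigns to an interval $[x,y]_r$ an affine interval $[u,w]$ whose paths include a copy of every chain of $[x,y]_r$. This bounds $K_{[x,y]_r}$ by $K_{[u,w]}(1)$ in the fundamental quasisymmetric basis. It does not compare Schur coefficients, and it does not describe the remaining paths, which in their running example are $232$ out of $240$. We strengthen their theorem in two directions.

\smallskip
\noindent{\bf (I)} We account for all the paths of every affine grassmannian interval. Put $n=k+1$, and for a permutation $x$ of $\Z$ let $x^+(p)=x(p+n)-n$. Theorem~\ref{thm:main}, our main result, states that
$$
K_{[u,w]}(q)\ =\ \sum_x q^{\sigma(x)}\,K_{[x,x^+]_0},
$$
where $x$ runs over the permutations of $\Z$ that agree with $u$ far to the left and with $w$ far to the right, and $\sigma(x)$ is a renormalized count of inversions. Finitely many terms are non-zero, and each is the skew Schubert function of an interval in a finite symmetric group. Hence $d^w_{u,\mu}(q)\in{\mathbb N}[q]$ for all $u,w,\mu$, which to our knowledge is new. Moreover, any positive rule for Schubert vs.\ Schur coefficients yields one for $d^w_{u,\mu}(q)$, so the second part of the program of~\cite{BB} is reduced to the finite case. At $q=1$ the formula extends to the affine flag variety (Theorem~\ref{thm:flag}).

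\smallskip
\noindent{\bf (II)} We replace the inequality of Benedetti and Bergeron by an equality. Theorem~\ref{thm:back} gives, for every $[x,y]_r$, an affine interval $[u,w]$, an integer $E$ and a root of unity $\theta$ with $K_{[u,w]}(\theta)=\theta^EK_{[x,y]_r}$. It also shows that for the interval used in~\cite{BB} the inequality holds in the Schur basis.

\smallskip
A word on the origin and the limits of these results. An affine flag is an infinite flag fixed by a shift, and the formula in (I) has the shape of a Lefschetz trace for that shift. Kim's formula~\cite{Kim} for the class of a Deligne--Lusztig variety is an earlier $q$-weighted sum of this shape. The analogy is only motivation. The proof of (I) is elementary and rests on Sottile's Pieri formula. We do not give a positive rule for the numbers $c^y_{x,(\mu,r)}$ themselves, and we take their non-negativity from geometry. The specialization in (II) involves cancellation, so it transfers formulas but not positive rules.

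Sections~\ref{sc:finite} and~\ref{sc:affine} set up the finite and the affine problem. In Section~\ref{sc:trace} we define the trace of a Pieri operator and prove that it is multiplicative. Parts (I) and (II) are carried out in Sections~\ref{sc:main} and~\ref{sc:back}.

\section{Schubert Polynomials and Permutations of $\Z$}\label{sc:finite}

We need the theory of~\cite{BS1,BS2,BMSW} for permutations that move infinitely many integers. Let $\cS$ be the group of bijections $x$ of $\Z$ for which $\|x\|=\sup_p|x(p)-p|$ is finite. It contains each symmetric group $\cS_N$. We call $x(p)$ the \emph{entry} of $x$ in \emph{position} $p$.

\subsection{The $r$-Bruhat order.}
Let $x\in\cS$ and $i<j$, and put $a=x(i)$, $b=x(j)$ and $y=x\,(i,j)=(a,b)\,x$. We say that $x\lessdot y$ is a \emph{cover} if $a<b$ and there is no $p$ with $i<p<j$ and $a<x(p)<b$. The cover \emph{uses} the positions $i$ and $j$, its \emph{label} is $b$, and its \emph{height} is
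$$\eta=\#\{p<i:\ a<x(p)<b\}.$$
It is an \emph{$r$-cover}, written $x\lessdot_r y$, if $i\le r<j$. The $r$-covers generate the $r$-Bruhat order $\le_r$. These notions are local. Whether $x\lessdot x\,(i,j)$ depends only on the restriction of $x$ to $[i,j]$. Whether $x\lessdot_r(a,b)\,x$, and the height of this cover, depend only on the restriction of $x^{-1}$ to $[a,b]$.

In place of the length we use the sequence $\iota(x)=(\iota_p(x))_{p\in\Z}$, where
$$\iota_p(x)=\#\{p'<p:\ x(p')>x(p)\}.$$
Only positions $p'>p-2\|x\|$ can contribute to $\iota_p(x)$. Let $\epsilon_p$ be the sequence with $1$ in place $p$ and $0$ elsewhere.

\begin{lemma}\label{lem:cover}
Let $x\lessdot_r y$ be a cover of height $\eta$ that uses the positions $i<j$.
\begin{enumerate}
\item[(a)] We have $\iota(y)-\iota(x)=(\eta+1)\epsilon_j-\eta\,\epsilon_i$.
\item[(b)] If $p\ne r$ and $x(p)<x(p+1)$, then $y(p)<y(p+1)$.
\end{enumerate}
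\end{lemma}

\begin{proof}
(a) An entry strictly between positions $i$ and $j$ compares in the same way with $a$ and with $b$. So only $\iota_i$ and $\iota_j$ change. The first loses the $\eta$ positions counted by the height, and the second gains these positions and $i$.

(b) A descent can only be created at $p=i$ or at $p=j-1$. If $p=i\neq r$, then $i<p+1<j$, so $x(p+1)>a$ forces $x(p+1)>b$. If $p=j-1\ne r$, then $i<p<j$, so $x(p)<b$ forces $x(p)<a$.
\end{proof}

\subsection{Pieri operators.}
Let $\cR$ be the polynomial ring over $\Z$ in commuting variables $h_{m,r}$, for $m\ge1$ and $r\in\Z$. We say that $h_{m,r}$ has degree $m$ and \emph{cut} $r$. A chain has \emph{type} $h_{m,r}$ if it consists of $m$ $r$-covers with increasing labels. It has type $h_{m_1,r_1}\cdots h_{m_s,r_s}$ if it is the concatenation of chains of types $h_{m_1,r_1},\ldots,h_{m_s,r_s}$.

Sottile's Pieri formula~\cite{So}, in the form given in~\cite{BS2} and~\cite[Example~6.2]{BMSW}, says the following. For $x,y\in\cS_N$ and cuts $1\le r_t<N$, the number of chains of this type from $x$ to $y$ is the coefficient of $\fS_y$ in $\fS_x\prod_t h_{m_t}(z_1,\ldots,z_{r_t})$. In particular it does not depend on the order of the factors.

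This independence holds for all $x,y\in\cS$. There are no chains unless $x$ and $y$ agree outside a finite interval $I$, which we may take to contain every $r_t$ and $r_t+1$. Along a chain, the entry in the leftmost position used only increases and the entry in the rightmost one only decreases. So all positions used lie in $I$. Renumbering $I$ and $x(I)=y(I)$ increasingly by $1,\ldots,N$ therefore identifies our chains with chains in $\cS_N$. We call this \emph{standardization}.

For a monomial $f\in\cR$ we may thus write $\langle x.f,y\rangle$ for the number of chains of type $f$ from $x$ to $y$, and we extend this linearly in $f$. Then
\begin{equation}\label{eq:concat}
\langle x.fg,y\rangle=\sum_{x'}\langle x.f,x'\rangle\langle x'.g,y\rangle .
\end{equation}
Let $M_\alpha$ and $F_\alpha$ be the monomial and fundamental quasisymmetric functions, and let $D(\omega)$ be the descent composition of the labels of a chain $\omega$. Summing over the chains of $r$-covers from $x$ to $y$, we have by~\cite{BS2}
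\begin{equation}\label{eq:Kfinite}
K_{[x,y]_r}:=\sum_\omega F_{D(\omega)}
=\sum_\alpha\langle x.h_{\alpha_1,r}h_{\alpha_2,r}\cdots,y\rangle M_\alpha
=\sum_\mu c^y_{x,(\mu,r)}S_\mu .
\end{equation}
Here $c^y_{x,(\mu,r)}$ is, after standardization, the coefficient of $\fS_y$ in $\fS_xS_\mu(z_1,\ldots,z_r)$. It is an intersection number of Schubert varieties and hence non-negative. The function $K_{[x,y]_r}$ is zero unless $x\le_r y$.

\section{$k$-Schur Functions and the Affine Bruhat Graph}\label{sc:affine}

Fix $k\ge1$ and put $n=k+1$. The affine symmetric group $W\subset\cS$ consists of the bijections $u$ with $u(p+n)=u(p)+n$ for all $p$ and $\sum_{p=1}^n(u(p)-p)=0$. We specify $u$ by its window $[u(1),\ldots,u(n)]$. Its length is $\ell(u)=\sum_{p=1}^n\iota_p(u)$, see~\cite[\S8.3]{BjB}. The set $W^0$ of \emph{affine grassmannian permutations} consists of those with increasing window. For $a\not\equiv b \pmod n$ let
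$$t_{ab}=\prod_{M\in\Z}(a+Mn,\,b+Mn)\in W .$$
Our affine permutations are the inverses of those in~\cite{BB}. With this choice the finite and the affine covers follow the same conventions.

\subsection{The graph and its spin.}

\begin{definition}\label{def:graph}
The \emph{affine $0$-Bruhat graph} has vertex set $W^0$, and it has an edge from $u$ to $t_{ab}u$, labeled $b$, for every pair $(a,b)$ such that $a<b<a+n$ and $u\lessdot_0(a,b)\,u$. If this $0$-cover has height $\eta$ and uses the positions $i\le0<j$, the \emph{spin} of the edge is
\begin{equation}\label{eq:spin}
(1+e+e')\,\eta+e,\qquad\text{where } e=\lfloor (j-1)/n\rfloor,\quad e'=\lfloor -i/n\rfloor .
\end{equation}
\end{definition}

This is the multigraph of~\cite[\S4.2]{BB}. Each edge ends in $W^0$ and raises the length by one. The edges are the marked strong covers of~\cite{LLMS}, which are usually described by $n$-cores. The core of $u$ is the partition $\kappa$ with $\{\kappa_s-s+1:s\ge1\}=u(\Z_{\le0})$. An edge adds to $\kappa$ one ribbon with $\eta+1$ rows for each $M$ such that $i+Mn\le0<j+Mn$, and it marks the ribbon with $M=0$. There are $1+e+e'$ ribbons, and $e$ of them have smaller contents than the marked one. So~\eqref{eq:spin} is the spin of~\cite[\S9.3]{LLMS} and~\cite[\S2]{BMPS}.

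\subsection{Skew $k$-Schur functions.}
The spin of a path is the sum of the spins of its edges. For $u,w\in W^0$, let $\bH_m(u,w)$ be the sum of $q^{\spin(\omega)}$ over the paths $\omega$ from $u$ to $w$ that have $m$ edges and increasing labels. We regard $\bH_m$ as a matrix. Consecutive labels of a path are distinct, so summing over all paths from $u$ to $w$ gives
\begin{equation}\label{eq:Kaffine}
K_{[u,w]}(q):=\sum_\omega q^{\spin(\omega)}F_{D(\omega)}
=\sum_\alpha(\bH_{\alpha_1}\bH_{\alpha_2}\cdots)(u,w)\,M_\alpha .
\end{equation}
The graded $k$-Schur function of~\cite{LLMS,BMPS} is $S^{(k)}_w(q)=K_{[\id,w]}(q)$. The function $K_{[u,w]}(q)$ is symmetric. This follows from~\cite[Theorem~2.3]{BMPS}, and again from Theorem~\ref{thm:main} below. We write $d^w_{u,\mu}(q)$ for the coefficient of $S_\mu$ in it.

The dual $k$-Schur functions $\fS^{(k)}_u$, $u\in W^0$, form a basis of a quotient $\Lambda^{(k)}$ of the ring of symmetric functions. The Pieri rule of~\cite{LLMS} is
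\begin{equation}\label{eq:affpieri}
h_m\,\fS^{(k)}_u=\sum_w\bH_m(u,w)\big|_{q=1}\ \fS^{(k)}_w .
\end{equation}
Hence $d^w_{u,\mu}(1)$ is the coefficient of $\fS^{(k)}_w$ in $S_\mu\fS^{(k)}_u$, see~\cite[Theorem~4.5]{BB}.

\begin{example}\label{ex:run}
Let $n=2$, $u=[0,3]$, $v=[-1,4]$ and $w=[-2,5]$. There are two edges from $u$ to $v$, with labels $0,2$ and spins $0,1$. There are three edges from $v$ to $w$, with labels $-1,1,3$ and spins $0,1,2$. The six paths give
$$K_{[u,w]}(q)=(q+q^2+q^3)\,S_2+(1+q+q^2)\,S_{11}.$$
\end{example}

\section{Traces of Pieri Operators}\label{sc:trace}

In this section $u$ and $w$ are arbitrary elements of $W$.

\subsection{Interpolating permutations.}
For $x\in\cS$ let $x^+(p)=x(p+n)-n$. The map $x\mapsto x^+$ is conjugation by a translation, and it fixes every element of $W$.

\begin{definition}
Let $\cI(u,w)$ be the set of $x\in\cS$ such that $x(p)=u(p)$ for $p\ll0$ and $x(p)=w(p)$ for $p\gg0$. For $x\in\cI(u,w)$ put
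\begin{equation}\label{eq:sigma}
\sigma(x)=\sum_{p\le n}\bigl(\iota_p(u)-\iota_p(x)\bigr)+\sum_{p>n}\bigl(\iota_p(w)-\iota_p(x)\bigr).
\end{equation}
Finally, let $\cX(u,w)=\{x\in\cI(u,w):\ x\le_0x^+\}$.
\end{definition}

The sums in~\eqref{eq:sigma} have finitely many non-zero terms. The set $\cI(u,w)$ is stable under multiplication by transpositions, and $x\mapsto x^+$ permutes it. From Lemma~\ref{lem:cover}(a) and from $\iota_p(x^+)=\iota_{p+n}(x)$ we get
\begin{equation}\label{eq:sigmastep}
\sigma(x)-\sigma(y)=1\ \text{ if }x\lessdot y,\qquad\qquad \sigma(x)-\sigma(x^+)=\ell(w)-\ell(u).
\end{equation}
The next lemma confines a chain from $x$ to $x^+$ to a neighborhood of its cuts.

\begin{lemma}\label{lem:local}
Let $x\in\cI(u,w)$, let $C\ge\|w\|$, and suppose that
$$x=x_0\lessdot_{r_1}x_1\lessdot_{r_2}\cdots\lessdot_{r_d}x_d=x^+ .$$
\begin{enumerate}
\item[(a)] We have $\|u\|\le C$ and $\|x_s\|\le C$ for all $s$.
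\item[(b)] If a cover of the chain uses the positions $i<j$, then $j-i<2C$.
\item[(c)] If all the $r_s$ lie in $[r',r'']$, then $x(p)=u(p)$ for $p<r'-2C$ and $x(p)=w(p)$ for $p>r''+2C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $m_p(y)=\max_{i\le p}y(i)$ weakly increases along covers. Therefore
$$x_s(p)\le m_p(x_s)\le m_p(x^+)=m_{p+n}(x)-n .$$
Iterating the case $s=0$ gives $x_s(p)\le m_{p+Mn}(x)-Mn$ for all $M\ge1$. For large $M$ the right side is at most $p+C$, because $x$ eventually agrees with $w$. The same argument with $\min_{i\ge p}y(i)$, which weakly decreases along covers, gives $x_s(p)\ge p-C$. Finally $\|u\|\le\|x\|$.

(b) After the cover, position $j$ holds $a$ and position $i$ holds $b$. By (a) we have $j-C\le a<b\le i+C$.

(c) By (b), no position outside $[r'-2C,r''+2C]$ is used. For such $p$ we have $x^+(p)=x(p)$, that is, $x(p+n)=x(p)+n$. The claim follows by induction from each end.
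\end{proof}

\subsection{The trace.}
For $f\in\cR$ define
\begin{equation}\label{eq:trace}
\bT_f(u,w)=\sum_{x\in\cI(u,w)}q^{\sigma(x)}\,\langle x.f,x^+\rangle\ \in\ \Z[q,q^{-1}].
\end{equation}
By Lemma~\ref{lem:local}(a) and (c) this sum is finite, and so is the set $\cX(u,w)$. If $f$ is homogeneous, then by~\eqref{eq:sigmastep} the sum vanishes unless $\ell(w)-\ell(u)=\deg f$. We may therefore multiply the $\bT_f$ as matrices indexed by $W$. Note that $\bT_1$ is the identity matrix.

Let $f\mapsto f^+$ be the automorphism of $\cR$ with $h_{m,r}^+=h_{m,r-n}$. Translating chains shows that $\langle x.f,y\rangle=\langle x^+.f^+,y^+\rangle$. We first show that a single factor can be moved to the left at the cost of a power of $q$.

\begin{lemma}\label{lem:rotate}
If $f,g\in\cR$ and $f$ is homogeneous of degree $m$, then $\bT_{fg}=q^m\,\bT_{f^+g}$.
\end{lemma}

\begin{proof}
If $\langle x.f,y\rangle\neq0$, then $\sigma(x)=\sigma(y)+m$. Summing over $x,y\in\cI(u,w)$ and using~\eqref{eq:concat} twice, we find
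\begin{align*}
\bT_{fg}(u,w)&=\sum_{x,y}q^{\sigma(x)}\langle x.f,y\rangle\langle y.g,x^+\rangle\\
&=\sum_{x,y}q^{\sigma(y)+m}\langle y.g,x^+\rangle\langle x^+.f^+,y^+\rangle
\ =\ q^m\,\bT_{gf^+}(u,w).
\end{align*}
Since $\cR$ is commutative, this is the claim.
\end{proof}

When two factors have been moved far apart, the permutation $x$ must be periodic between them. This produces an intermediate affine permutation, and leads to the key property of the trace.

\begin{proposition}\label{prop:mult}
For all $f,g\in\cR$ and $u,w\in W$,
$$\bT_{fg}(u,w)=\sum_{v\in W}\bT_f(u,v)\,\bT_g(v,w).$$
\end{proposition}

\begin{proof}
We may assume that $f$ and $g$ are monomials. Put $C=\|w\|$ and $L=2C+n$. Choose $p_0$ so that all cuts of $g$ exceed $p_0+L+2C$. By Lemma~\ref{lem:rotate}, replacing $f$ by $f^+$ multiplies both sides by $q^{-\deg f}$. So we may also assume that all cuts of $f$ are less than $p_0-L-2C$. Let $J=[p_0-L,p_0+L]$.

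If $\bT_g(v,w)\ne0$, then $\|v\|\le C$ by Lemma~\ref{lem:local}(a). Thus Lemma~\ref{lem:local} applies, with this same $C$, to every chain counted on either side. In all of these chains, the covers belonging to $f$ use only positions to the left of $J$, and those belonging to $g$ use only positions to the right of $J$.

\smallskip\noindent\emph{Splicing.}
Suppose that $y,y'\in\cS$ agree on $J$ and that $\|y\|,\|y'\|\le C$. Let $y|y'$ be the function equal to $y$ on $(-\infty,p_0+L]$ and to $y'$ on $[p_0-L,\infty)$. The preimages of an integer $c$ lie in $[c-C,c+C]$, which is contained in one of these two half-lines. So $y|y'$ is a bijection. Since $L\ge n$ and $L\ge 2C$, we also have
\begin{equation}\label{eq:splice}
\bigl((y|y')^+(p),\ \iota_p(y|y')\bigr)=
\begin{cases}\bigl(y^+(p),\ \iota_p(y)\bigr)&\text{if }p\le p_0,\\
\bigl((y')^+(p),\ \iota_p(y')\bigr)&\text{if }p>p_0.\end{cases}
\end{equation}

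\smallskip\noindent\emph{The intermediate permutation.}
A term on the left side consists of $x\in\cI(u,w)$, a chain of type $f$ from $x$ to some $y$, and a chain of type $g$ from $y$ to $x^+$. All permutations in these chains agree on $J$, and $y=x^+|x$. In particular $x(p+n)=x(p)+n$ for $p\in J$. So there is a unique function $v$ that agrees with $x$ on $J$ and satisfies $v(p+n)=v(p)+n$ for all $p$. We claim that $v\in W$.

We have $|v(p)-p|\le C$ for all $p$. For $p_0\le c<p_0+n$ the interval $[c-C,c+C]$ lies in $J$, so $c$ has exactly one preimage under $v$. By periodicity $v$ is a bijection. Next, for any $\pi\in\cS$ the number
$$\phi(\pi)=\#\{i\le p:\pi(i)>p\}-\#\{i>p:\pi(i)\le p\}$$
is independent of $p$, and it is determined by the entries in positions within $\|\pi\|$ of $p$. For periodic $\pi$, averaging over $n$ consecutive values of $p$ gives $\phi(\pi)=\frac1n\sum_{i=1}^n(\pi(i)-i)$. Taking $p=p_0$ and then $p\ll0$, we get $\phi(v)=\phi(x)=\phi(u)=0$. This proves the claim.

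\smallskip\noindent\emph{The bijection.}
Put $x'=x|v\in\cI(u,v)$ and $x''=v|x\in\cI(v,w)$. Covers are local, so $\pi\mapsto\pi|v$ turns the first chain into a chain of type $f$ from $x'$ to $x^+|v=(x')^+$. Likewise $\pi\mapsto v|\pi$ turns the second chain into a chain of type $g$ from $x''$ to $v|x^+=(x'')^+$. This is a term on the right side.

Conversely, take $v\in W$, $x'\in\cI(u,v)$ and $x''\in\cI(v,w)$ with such chains. By Lemma~\ref{lem:local}(c), $x'$ agrees with $v$ on $[p_0-L,\infty)$ and $x''$ agrees with $v$ on $(-\infty,p_0+L]$. Let $x=x'|x''$. Splicing the first chain with $x''$ leads from $x$ to $(x')^+|x''$, and splicing $(x')^+$ with the second chain continues to $(x')^+|(x'')^+=x^+$. The two constructions are inverse to each other.

Finally,~\eqref{eq:splice} gives $\iota(x')+\iota(x'')=\iota(x)+\iota(v)$. Substituting this in~\eqref{eq:sigma} gives $\sigma(x')+\sigma(x'')=\sigma(x)$, so the bijection preserves weights.
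\end{proof}

\section{Dual $k$-Schur Decomposed Into Schubert vs Schur}\label{sc:main}

\subsection{Increasing chains.}
It remains to compute the trace of a single Pieri operator. We first show that an increasing chain from $x$ to $x^+$ exchanges only nearby entries.

\begin{lemma}\label{lem:short}
Let $u\in W^0$, $w\in W$ and $x\in\cI(u,w)$. Suppose that $x=x_0\lessdot_0\cdots\lessdot_0x_m=x^+$, where $x_s=(a_s,b_s)\,x_{s-1}$, $a_s<b_s$ and $b_1<\cdots<b_m$. Then $w\in W^0$, and $b_s-a_s<n$ for all $s$.
\end{lemma}

\begin{proof}
Let $p\not\equiv0\pmod n$. If $x(p)<x(p+1)$, then $x_s(p)<x_s(p+1)$ for all $s$ by Lemma~\ref{lem:cover}(b). For $s=m$ this says that $x(p+n)<x(p+n+1)$. Since $u\in W^0$, the hypothesis holds for $p\ll0$, and hence for all $p\not\equiv0$. Thus $w\in W^0$, and every $x_s$ is increasing on $[1-n,0]$.

Let $i_s\le0<j_s$ be the positions used at step $s$. A positive position is used at most once, since the next use of $j_s$ would have label $a_s<b_s$. Therefore $x(j_s)=b_s$ and $x^+(j_s)=a_s$.

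Suppose that $b_s-a_s\ge n$ for some $s$. Choose such an $s$ with $j_s$ minimal, and write $i,j,a,b$ for $i_s,j_s,a_s,b_s$. We have $x^+(j-n)=b-n$ and $x^+(j)=a$. So $b-n\neq a$, and $a<b-n<b$.

We claim that $x_{s-1}(j-n)=b-n$. If not, the entry $b-n$ is put in position $j-n$ at some step $s'\ge s$. If $j-n\le0$, the entry put there is $b_{s'}\ge b$, which is absurd. If $j-n>0$, then $j_{s'}=j-n$ and $a_{s'}=b-n\le b_{s'}-n$, against the minimality of $j$. This proves the claim.

Since step $s$ is a cover and $a<b-n<b$, the position $j-n$ is not in $[i,j]$. Thus $1-n\le j-n<i\le0$, while $x_{s-1}(j-n)>x_{s-1}(i)$. This contradicts the first paragraph.
\end{proof}

\begin{proposition}\label{prop:pieri}
Let $u\in W^0$ and $m\ge1$. Then $\bT_{h_{m,0}}(u,w)$ equals $\bH_m(u,w)$ if $w\in W^0$, and it is zero otherwise.
\end{proposition}

\begin{proof}
Call a sequence $(a_1,b_1),\ldots,(a_m,b_m)$ \emph{admissible} if $a_s<b_s<a_s+n$ and $b_1<\cdots<b_m$. Every increasing path from $u$ is given by an admissible sequence. By Lemma~\ref{lem:short}, so is every chain counted by $\bT_{h_{m,0}}(u,w)$. We fix an admissible sequence and compare its contributions to the two sides.

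Write $t_{a_sb_s}=Q_s\gamma_sP_s$, where $\gamma_s=(a_s,b_s)$ and where $Q_s$ and $P_s$ are the products of the translates $(a_s+Mn,b_s+Mn)$ over $M<0$ and over $M>0$. For $s'\le s$, admissibility gives:
\begin{equation}\label{eq:support}
\begin{gathered}
Q_{s'}\text{ moves only integers }<a_s,\qquad \gamma_{s'}\text{ moves only integers }\le b_s,\\
P_s\text{ moves only integers }>b_s .
\end{gathered}
\end{equation}
So for $s'\le s$, $Q_{s'}$ commutes with $\gamma_s$ and $P_s$, and $\gamma_{s'}$ commutes with $P_s$. Write $P_{[s]}=P_s\cdots P_1$, and similarly $Q_{[s]}$ and $\gamma_{[s]}$. Then
$$u_s:=t_{a_sb_s}\cdots t_{a_1b_1}u=Q_{[s]}\gamma_{[s]}\,y_s,\qquad\text{where } y_s:=P_{[s]}u\in\cI(u,u_s).$$

\smallskip\noindent\emph{Chains and paths.}
Put $x=y_m$. Since $P_s^+=\gamma_sP_s$, we have $x^+=\gamma_{[m]}x$. This equation reads $x(p+n)=\gamma_{[m]}(x(p))+n$, so $x$ is its only solution that agrees with $u$ far to the left. The only chain that our sequence can give is therefore $x_s=\gamma_{[s]}x$, and it belongs to $w=u_m$. Now
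$$x_{s-1}=P_m\cdots P_s\cdot\gamma_{[s-1]}y_{s-1}\qquad\text{and}\qquad u_{s-1}=Q_{[s-1]}\cdot\gamma_{[s-1]}y_{s-1}.$$
By~\eqref{eq:support}, both $P_m\cdots P_s$ and $Q_{[s-1]}$ fix $[a_s,b_s]$ pointwise. Hence $x_{s-1}^{-1}$ and $u_{s-1}^{-1}$ agree on $[a_s,b_s]$, and $x_{s-1}\lessdot_0\gamma_sx_{s-1}$ if and only if $u_{s-1}\lessdot_0\gamma_su_{s-1}$. So the sequence gives a chain from $x$ to $x^+$ exactly when it gives a path from $u$ to $u_m$.

\smallskip\noindent\emph{Weights.}
Assume that it does. Since $\sigma(y_0)=0$, it is enough to show that $\sigma(y_s)-\sigma(y_{s-1})$ is the spin of the $s$-th edge. Let $i,j,\eta,e,e'$ be attached to this edge as in Definition~\ref{def:graph}, and put
$$\Delta^M=(\eta+1)\,\epsilon_{j+Mn}-\eta\,\epsilon_{i+Mn}.$$
The intervals $[a_s+Mn,b_s+Mn]$ are pairwise disjoint. So each translate of $\gamma_s$ acts on $u_{s-1}$ as a cover of height $\eta$ using the positions $i+Mn$ and $j+Mn$, whichever other translates have been applied. For $M>0$ the same is true of $y_{s-1}$, because $y_{s-1}^{-1}$ and $u_{s-1}^{-1}$ agree on the integers greater than $b_s$. Each $\iota_p$ is affected by finitely many translates, so Lemma~\ref{lem:cover}(a) gives
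$$\iota(u_s)-\iota(u_{s-1})=\sum_{M\in\Z}\Delta^M,\qquad \iota(y_s)-\iota(y_{s-1})=\sum_{M>0}\Delta^M .$$
By~\eqref{eq:sigma},
$$\sigma(y_s)-\sigma(y_{s-1})=-\sum_{M>0}\ \sum_{p\le n}\Delta^M_p+\sum_{M\le0}\ \sum_{p>n}\Delta^M_p .$$
For $M>0$ we always have $j+Mn>n$, and $i+Mn\le n$ holds for $1+e'$ values of $M$. For $M\le0$ we always have $i+Mn\le n$, and $j+Mn>n$ holds for $e$ values of $M$. The total is $(1+e')\eta+e(\eta+1)$, which is the spin~\eqref{eq:spin}.
\end{proof}

\subsection{The decomposition.}

\begin{example}\label{ex:run2}
For $u=[0,3]$ and $w=[-2,5]$ the set $\cX(u,w)$ has five elements. We list the entries in positions $-2,\ldots,5$, with a bar after position $0$ and with $\bar c$ for $-c$. Further left each permutation agrees with $u$, and further right with $w$.
$$
\begin{array}{c|c|c|c}
x&x^+&\sigma(x)&K_{[x,x^+]_0}\\ \hline
\rule{0pt}{13pt}
\bar1\,\bar2\,3\,|\,1\,5\,0\,7\,2&1\,\bar1\,3\,|\,\bar2\,5\,0\,7\,2&0&S_{11}\\
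\bar1\,\bar2\,1\,|\,3\,5\,0\,7\,2&\bar1\,1\,3\,|\,\bar2\,5\,0\,7\,2&1&S_{11}\\
\bar1\,\bar2\,3\,|\,0\,5\,1\,7\,2&1\,\bar2\,3\,|\,\bar1\,5\,0\,7\,2&1&S_2\\
\bar1\,\bar2\,2\,|\,0\,5\,1\,7\,3&0\,\bar2\,3\,|\,\bar1\,5\,1\,7\,2&2&S_2+S_{11}\\
\bar1\,\bar2\,1\,|\,0\,5\,2\,7\,3&\bar1\,\bar2\,3\,|\,0\,5\,1\,7\,2&3&S_2
\end{array}
$$
The sum of the last column with weights $q^{\sigma(x)}$ is the function found in Example~\ref{ex:run}.
\end{example}

We now have everything needed for the general statement.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and all $u,w\in W^0$, the set $\cX(u,w)$ is finite and
$$K_{[u,w]}(q)=\sum_{x\in\cX(u,w)}q^{\sigma(x)}\,K_{[x,x^+]_0}.$$
Equivalently, for every partition $\mu$,
\begin{equation}\label{eq:dc}
d^w_{u,\mu}(q)=\sum_{x\in\cX(u,w)}q^{\sigma(x)}\,c^{x^+}_{x,(\mu,0)} .
\end{equation}
\end{theorem}

\begin{proof}
Finiteness follows from Lemma~\ref{lem:local}. Let $\alpha$ be a composition and let $f=h_{\alpha_1,0}h_{\alpha_2,0}\cdots$. By Propositions~\ref{prop:pieri} and~\ref{prop:mult},
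$$(\bH_{\alpha_1}\bH_{\alpha_2}\cdots)(u,w)=(\bT_{h_{\alpha_1,0}}\bT_{h_{\alpha_2,0}}\cdots)(u,w)=\sum_{x\in\cX(u,w)}q^{\sigma(x)}\langle x.f,x^+\rangle .$$
By~\eqref{eq:Kaffine} and~\eqref{eq:Kfinite}, these are the coefficients of $M_\alpha$ on the two sides.
\end{proof}

In the fundamental basis, the theorem says that the paths from $u$ to $w$, counted by descents and spin, are equinumerous with the chains of the disjoint union of the intervals $[x,x^+]_0$, counted by descents and $\sigma(x)$. The index set is explicit. Lemma~\ref{lem:local} prescribes $x$ outside $[-2\|w\|,2\|w\|]$. By~\cite[Theorem~A]{BS1}, we have $x\le_0x^+$ exactly when $x(p)\le x^+(p)$ for $p\le0$, $x(p)\ge x^+(p)$ for $p>0$, and $x(p)<x(p')$ implies $x^+(p)<x^+(p')$ whenever $p<p'\le0$ or $0<p<p'$.

Let $S_\mu^\perp$ be the adjoint of multiplication by $S_\mu$ for the Hall inner product.

\begin{corollary}\label{cor:pos}
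For all $u,w\in W^0$ and all $\mu$ we have $d^w_{u,\mu}(q)\in{\mathbb N}[q]$. Thus graded skew $k$-Schur functions are Schur positive, and
$$S_\mu^\perp\,S^{(k)}_w(q)=\sum_{u\in W^0}d^w_{u,\mu}(q)\,S^{(k)}_u(q)$$
is $k$-Schur positive.
\end{corollary}

\begin{proof}
By definition $d^w_{u,\mu}(q)\in\Z[q]$, and its coefficients are non-negative by~\eqref{eq:dc}. The coproduct of $M_\alpha$ is given by deconcatenation of $\alpha$, so by~\eqref{eq:Kaffine} the coproduct of $K_{[\id,w]}(q)$ is $\sum_uK_{[\id,u]}(q)\otimes K_{[u,w]}(q)$. Pairing the second factor with $S_\mu$ gives the expansion.
\end{proof}

Formula~\eqref{eq:dc} keeps $\mu$ fixed. A positive rule on the finite side for a given shape is therefore also a positive rule on the affine side for that shape. For instance, Yu~\cite{Yu} shows that a two-row Schubert vs.\ Schur coefficient is either zero or an explicit Kostka number. So for two-row $\mu$, the polynomial $d^w_{u,\mu}(q)$ is an explicit $q$-weighted sum of Kostka numbers.

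\subsection{The affine flag variety.}
At $q=1$ the grassmannian hypothesis can be removed. Let $H$ be the rational cohomology ring of the affine flag variety of $SL_n$, with Schubert basis $\{\xi^u\}_{u\in W}$, and let $s_r=t_{r,r+1}$. We use three known facts.
\begin{enumerate}
\item The map $\fS^{(k)}_u\mapsto\xi^u$ embeds $\Lambda^{(k)}$ in $H$ as the cohomology ring of the affine grassmannian~\cite{Lam1}.
\item The ${\mathbb Q}$-algebra $H$ is generated by $\Lambda^{(k)}$ and the $\xi^{s_r}$. This is the Leray--Hirsch theorem for the projection to the affine grassmannian, whose fiber is $SL_n/B$.
\item If $\ell(w)=\ell(u)+1$, the coefficient of $\xi^w$ in $\xi^{s_r}\xi^u$ is the number of pairs $i\le r<j$ with $i\not\equiv j\pmod n$ and $w=ut_{ij}$. This is the Chevalley formula~\cite{KK}.
\end{enumerate}

\begin{theorem}\label{thm:flag}
For all $u,w\in W$, the coefficient of $\xi^w$ in $S_\mu\,\xi^u$ is $\sum_{x\in\cX(u,w)}c^{x^+}_{x,(\mu,0)}$.
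\end{theorem}

\begin{proof}
Let $\cR_0$ be the polynomial ring over $\mathbb Q$ in the variables $h_{m,0}$ and $h_{1,r}$. By (1) and (2), there is a surjective ring map $\psi\colon\cR_0\to H$ with $\psi(h_{m,0})=h_m$ and $\psi(h_{1,r})=\xi^{s_r}$. By Proposition~\ref{prop:mult}, the rule $\xi^u\star f=\sum_w\bT_f(u,w)|_{q=1}\,\xi^w$ makes $H$ an $\cR_0$-module.

We compute the action of $h_{1,r}$. Fix $i\le r<j$. The equation $x^+=x\,(i,j)$ expresses $x^{-1}(c+n)$ in terms of $x^{-1}(c)$, so it has at most one solution that agrees with $u$ far to the left. If $j=i+Mn$ there is none, since we would get $x(i+n)=x(j)+n$ and $x(j)=x(i+n)+(M-1)n$. Otherwise the solution is $x=u\prod_{M>0}(i+Mn,j+Mn)\in\cI(u,ut_{ij})$. A transposition gives a cover exactly when it raises the number of inversions by one. By~\eqref{eq:sigmastep}, $x\lessdot x^+$ therefore holds exactly when $\ell(ut_{ij})=\ell(u)+1$. Comparing with (3), we obtain $\xi\star h_{1,r}=\xi\,\psi(h_{1,r})$ for all $\xi\in H$.

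By Proposition~\ref{prop:pieri} and~\eqref{eq:affpieri}, we have $1\star f=\psi(f)$ when $f$ is a monomial in the $h_{m,0}$. By the previous paragraph this extends to all $f\in\cR_0$. Now write any $\xi\in H$ as $\psi(g)$. Then $\xi\star f=1\star gf=\xi\,\psi(f)$. To conclude, take for $f$ the Jacobi--Trudi determinant of $\mu$ in the $h_{m,0}$, for which $\langle x.f,x^+\rangle=c^{x^+}_{x,(\mu,0)}$.
\end{proof}

\section{Schubert vs Schur Recovered From Dual $k$-Schur}\label{sc:back}

We now start from permutations in $\cS_n$. The construction below is that of~\cite[\S5]{BB}, except that we allow arbitrary shifts between the segments of a permutation.

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_n=0)$ be a partition. Let $\cS_n^\lambda$ be the set of $x\in\cS_n$ such that $x(i)<x(i+1)$ whenever $\lambda_i=\lambda_{i+1}$. For $x\in\cS_n^\lambda$, let $x^\lambda\in W^0$ have as its window the increasing rearrangement of the numbers
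$$x(i)+n\lambda_i-|\lambda|,\qquad 1\le i\le n .$$
The map $x\mapsto x^\lambda$ is injective. For an interval $[x,y]_r$, the affine interval of Benedetti and Bergeron is $[x^\lambda,y^\lambda]$, where $\lambda_i-\lambda_{i+1}$ is $1$ if $i=r$ or $i$ is a descent of $x$, and is $0$ otherwise.

\begin{example}
The running example of~\cite{BB} has $x=142635$ and $r=3$. Then $\lambda=(3,3,2,1,0,0)$ and $x^\lambda=[-6,-4,3,5,10,13]$. This is the inverse of the permutation $[-6,8,3,-1,4,13]$ used there.
\end{example}

For $x,y\in\cS_n^\lambda$ we introduce an alphabet and an integer:
$$A_\lambda=\{q^tz_i:\ 1\le i\le n,\ 0\le t<\lambda_i\},\qquad E(x,y)=\sum_{p=1}^n\lambda_p\bigl(\iota_p(x)-\iota_p(y)\bigr).$$

\begin{proposition}\label{prop:levi}
Let $x,y\in\cS_n^\lambda$, $u=x^\lambda$ and $w=y^\lambda$. Then $q^{-E(x,y)}d^w_{u,\mu}(q)$ is the coefficient of $\fS_y$ in $\fS_x\,S_\mu(A_\lambda)$.
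\end{proposition}

\begin{proof}
Divide $\Z$ into the blocks $B_t=[1,n]+tn-|\lambda|$, and let $r_t=\#\{i:\lambda_i>t\}$. In $x^\lambda$, the entry $x(i)+tn-|\lambda|$ of $B_t$ is in position
$$p_t(i)=\rho(i)+(t-\lambda_i)n ,$$
where $\rho(i)\in[1,n]$ is the place of $x(i)+n\lambda_i-|\lambda|$ in the window. Since $x\in\cS_n^\lambda$, we have $p_t(1)<\cdots<p_t(n)$. Also $p_t(i)\le0$ exactly when $i\le r_t$.

Fix $t$, and count the entries greater than $\max B_t$ that lie in non-positive positions. This count is the same for $x^\lambda$ and for $y^\lambda$. No edge lowers it, and an edge with $a\le\max B_t<b$ raises it. So for every edge of a path from $u$ to $w$, the numbers $a$ and $b$ lie in a common block.

By the first paragraph, the edges out of $x^\lambda$ with $a,b\in B_t$ correspond to the $r_t$-covers $x\lessdot x'=x\,(i,j)$ in $\cS_n$, and this preserves heights. Such covers require $0\le t<\lambda_1$. Then $\lambda_{r_t}>\lambda_{r_t+1}$, so $x'\in\cS_n^\lambda$ by Lemma~\ref{lem:cover}(b). The edge ends at an element of $W^0$ whose window has the same entries as that of $(x')^\lambda$, hence at $(x')^\lambda$. Its label is that of the cover plus $tn-|\lambda|$. In~\eqref{eq:spin} we have $e=t-\lambda_j$ and $e'=\lambda_i-t-1$, so by Lemma~\ref{lem:cover}(a) its spin is
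$$(\lambda_i-\lambda_j)\eta+t-\lambda_j=t+E(x,x').$$

Along a path from $u$ to $w$ the terms $E$ add up to $E(x,y)$. A stretch of the path with increasing labels visits $B_0,B_1,\ldots$ in this order, and so corresponds to an increasing chain of $r_0$-covers, followed by one of $r_1$-covers, and so on. Since
$$h_m(A_\lambda)=\sum_{m_0+m_1+\cdots=m}\ \prod_{0\le t<\lambda_1}q^{tm_t}h_{m_t}(z_1,\ldots,z_{r_t}),$$
Sottile's formula shows that the coefficient of $M_\alpha$ in $q^{-E(x,y)}K_{[u,w]}(q)$ is that of $\fS_y$ in $\fS_x\,h_{\alpha_1}(A_\lambda)h_{\alpha_2}(A_\lambda)\cdots$. The Cauchy identity $\sum_\alpha h_\alpha\otimes M_\alpha=\sum_\mu S_\mu\otimes S_\mu$ completes the proof.
\end{proof}

\begin{example}
Let $n=3$, $x=123$, $y=312$ and $\lambda=(7,3,0)$. Then $u=[-7,1,12]$, $w=[-8,0,14]$ and $E(x,y)=-3$. The coefficients of $\fS_{312}$ in $z_1^2$, $z_1z_2$, $z_2^2$ are $1,0,-1$. In terms of $q$-binomial coefficients,
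$$K_{[u,w]}(q)=q^{-3}\left(\binom82_q-\binom42_q\right)S_2+q^{-2}\left(\binom72_q-\binom32_q\right)S_{11}.$$
At $q=1$ this is $22S_2+18S_{11}$. At a primitive cube root of unity it is $S_2=K_{[x,y]_1}$.
\end{example}

\begin{theorem}\label{thm:back}
Let $1\le r<n$, let $x\le_ry$ in $\cS_n$, and let $m=\ell(y)-\ell(x)$.
\begin{enumerate}
\item[(a)] If $x\in\cS_n^\lambda$ and $\lambda_r>\lambda_{r+1}$, then $y\in\cS_n^\lambda$, and the Schur coefficients of
$$K_{[x^\lambda,y^\lambda]}(q)-q^{E(x,y)+m\lambda_{r+1}}K_{[x,y]_r}$$
lie in ${\mathbb N}[q]$.
\item[(b)] Let $N>m$ and let $\theta$ be a primitive $N$-th root of unity. Put $\lambda_i=N(n-i)+1$ for $i\le r$ and $\lambda_i=N(n-i)$ for $i>r$, and let $u=x^\lambda$ and $w=y^\lambda$. Then
$$K_{[u,w]}(\theta)=\theta^{E(x,y)}K_{[x,y]_r}.$$
In particular, $c^y_{x,(\mu,r)}=|d^w_{u,\mu}(\theta)|$ for every partition $\mu$.
\end{enumerate}
\end{theorem}

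\begin{proof}
(a) Lemma~\ref{lem:cover}(b) gives $y\in\cS_n^\lambda$. The alphabet $A_\lambda$ is the union of the alphabets $q^t\{z_1,\ldots,z_{r_t}\}$. By the Littlewood--Richardson rule, $S_\mu(A_\lambda)$ is an ${\mathbb N}[q]$-combination of products of Schur polynomials in the $\{z_1,\ldots,z_{r_t}\}$. Each such product times $\fS_x$ is Schubert positive. For $t=\lambda_{r+1}$ we have $r_t=r$, so one of the terms is $q^{t|\mu|}S_\mu(z_1,\ldots,z_r)$. Now apply Proposition~\ref{prop:levi} with $|\mu|=m$.

(b) Here $\lambda$ is strictly decreasing, so $\cS_n^\lambda=\cS_n$. For $1\le s\le m$, any $N$ consecutive powers of $\theta^s$ add up to zero. At $q=\theta$ the $s$-th power sum of $A_\lambda$ is therefore
$$\sum_{i=1}^nz_i^s\sum_{t=0}^{\lambda_i-1}\theta^{st}=z_1^s+\cdots+z_r^s .$$
For $|\mu|=m$, the function $S_\mu$ is a polynomial in the first $m$ power sums. Hence $S_\mu(A_\lambda)$ specializes to $S_\mu(z_1,\ldots,z_r)$, and Proposition~\ref{prop:levi} gives the result.
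\end{proof}

We close by locating the embedding of~\cite{BB} inside the decomposition. In the setting of (a), let $t=\lambda_{r+1}$. The paths constructed in~\cite[Theorem~5.4]{BB} are those whose labels all lie in $B_t$. Let $\zeta$ be $yx^{-1}$ translated to act on $B_t$, let $P$ be the product of its translates to the blocks to the right of $B_t$, and put $\hat x=Px^\lambda$. Then $\hat x\in\cI(x^\lambda,y^\lambda)$ and $\hat x^+=\zeta\hat x$. Along a chain from $\hat x$ to $\hat x^+$ the smallest entry moved only goes right and the largest only goes left, so only entries of $B_t$ move. These are arranged as in $x$, with $r$ of them in non-positive positions. Hence $[\hat x,\hat x^+]_0$ is a copy of $[x,y]_r$, and the interval embedded by Benedetti and Bergeron is the summand of Theorem~\ref{thm:main} indexed by $\hat x$.

\begin{thebibliography}{99}

\bibitem{ABS} S.~Assaf, N.~Bergeron and F.~Sottile, \emph{A combinatorial proof that Schubert vs.\ Schur coefficients are nonnegative}, arXiv:1405.2603.

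\bibitem{AB} S.~Assaf and S.~Billey, \emph{Affine dual equivalence and $k$-Schur functions}, J. Comb. {\bf 3} (2012), 343--399.

\bibitem{BB} C.~Benedetti and N.~Bergeron, \emph{Schubert polynomials and $k$-Schur functions}, Electron. J. Combin. {\bf 21} (2014), no.~4, Paper 4.27. Numbering refers to arXiv:1209.4956.

\bibitem{BMSW} N.~Bergeron, S.~Mykytiuk, F.~Sottile and S.~van Willigenburg, \emph{Noncommutative Pieri operators on posets}, J. Combin. Theory Ser. A {\bf 91} (2000), 84--110.

\bibitem{BS1} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. {\bf 95} (1998), 373--423.

\bibitem{BS2} N.~Bergeron and F.~Sottile, \emph{Skew Schubert functions and the Pieri formula for flag manifolds}, Trans. Amer. Math. Soc. {\bf 354} (2002), 651--673.

\bibitem{BjB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

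\bibitem{BMPS} J.~Blasiak, J.~Morse, A.~Pun and D.~Summers, \emph{Catalan functions and $k$-Schur positivity}, J. Amer. Math. Soc. {\bf 32} (2019), 921--963.

\bibitem{Kato} S.~Kato, \emph{Categorification of $k$-Schur functions and refined Macdonald positivity}, arXiv:2505.23202.

\bibitem{Kim} D.~Kim, \emph{Homology class of a Deligne--Lusztig variety and its analogues}, arXiv:1603.09295.

\bibitem{Ko} M.~Kogan, \emph{RC-graphs and a generalized Littlewood--Richardson rule}, Int. Math. Res. Not. (2001), no.~15, 765--782.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. {\bf 62} (1986), 187--237.

\bibitem{Lam1} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. {\bf 21} (2008), 259--281.

\bibitem{Lam2} T.~Lam, \emph{Affine Schubert classes, Schur positivity, and combinatorial Hopf algebras}, Bull. Lond. Math. Soc. {\bf 43} (2011), 328--334.

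\bibitem{LLMS} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. {\bf 208} (2010), no.~977.

\bibitem{LLM} L.~Lapointe, A.~Lascoux and J.~Morse, \emph{Tableau atoms and a new Macdonald positivity conjecture}, Duke Math. J. {\bf 116} (2003), 103--146.

\bibitem{MPP} K.~M\'esz\'aros, G.~Panova and A.~Postnikov, \emph{Schur times Schubert via the Fomin--Kirillov algebra}, Electron. J. Combin. {\bf 21} (2014), no.~1.

\bibitem{So} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier {\bf 46} (1996), 89--110.

\bibitem{Yu} T.~Yu, \emph{Two-row Schur times Schubert via parallel classes of positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
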